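\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\RDP}{\mathcal{R}_{\mathsf{DP}}}
\newcommand{\CSM}{C^{\mathsf{SM}}}

\begin{document}

\title{Secrecy on Dirty Paper: Exact Capacity above One Bit and the Failure of Gaussian Signaling at Low Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the secret message and secret key rates that are jointly achievable over a Gaussian wiretap channel whose interference is known non-causally at the encoder. The eavesdropper may have any number of antennas, any gains and any noise level. For a single-antenna main channel, we determine the semantic-security capacity region exactly at all message rates above one bit per channel use. There it is attained by Gaussian dirty-paper coding. For square multi-antenna main channels, the same coding attains the secret message capacity once the receiver's noise falls below a positive threshold. At low rates the picture changes. For every single-antenna eavesdropper that is less noisy than the receiver, we find the capacity region to first order in the interference power. It is attained by a binary scheme, and it strictly exceeds all that the best known inner bound yields with Gaussian auxiliaries, by a factor that can approach two. The converse proofs join the eavesdropper to the receiver by a chain of virtual receivers and apply the entropy power inequality along the chain.
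\end{abstract}

\section{Introduction}

\subsection{Background}

Two classical problems have exact Gaussian solutions. One is Wyner's wiretap channel (WTC)~\cite{Wyner}, whose Gaussian version was solved in~\cite{LeungHellman}. The other is the Gelfand-Pinsker channel~\cite{GP}, whose Gaussian version is Costa's writing on dirty paper~\cite{Costa}. Their combination is the state-dependent (SD) WTC with non-causal state information at the encoder. In it the state is both an obstacle to decoding and a source of secrecy. The encoder may use it to protect a secret message (SM), or to extract a secret key (SK).

The Gaussian SD-WTC was introduced by Mitrpant, Vinck and Luo~\cite{Mitrpant}, and its discrete counterpart by Chen and Vinck~\cite{ChenVinck}. Inner bounds were then developed in~\cite{Khisti,PER,GCP}. Bunin, Goldfeld, Permuter, Shamai, Cuff and Piantanida~\cite{Bunin} subsumed them in a single region of SM-SK rate pairs under semantic security. They left the capacity region open and asked for good outer bounds.

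Converse results have remained scarce. The region of~\cite{Bunin} is optimal when the receiver knows the state~\cite{HanSasaki}, and for some models in which the state does not interfere with the input~\cite{PER,GCP}. For Gaussian channels with interference and a degraded eavesdropper, the SK and SM capacities have been characterized to within half a bit~\cite{Khisti,ElHalabi}.

The difficulty is that a code must meet two requirements. Its index $V$ must make $I(V;Y^n)-I(V;S^n)$ large for reliability, and $I(V;Y^n)-I(V;Z^n)$ large for secrecy. The Csisz\'ar sum identity single-letterizes each difference, but with a different auxiliary for each. The resulting bounds do not see the conflict between the two requirements.

\subsection{Model and Contributions}

We give a converse that captures this conflict for linear Gaussian channels. No ordering between the receiver and the eavesdropper is assumed. The eavesdropper may even observe the channel input without noise.

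Our first result is a capacity theorem. If the main channel has one antenna at each end, the SM-SK capacity region coincides with the Gaussian dirty-paper region at all message rates above one bit (Theorem~\ref{TM:scalar}). The threshold is the same for every channel. In particular, the SM capacity is determined exactly whenever it exceeds one bit. A version for multi-antenna main channels is given in Theorem~\ref{TM:mimo}.

Our second result shows that Gaussian signaling is not optimal in general. When the eavesdropper is less noisy than the receiver, all secrecy comes from the interference. We determine the capacity region of this channel to first order in the interference power (Theorem~\ref{TM:weak}). The optimal encoder places the message in the \emph{sign of the correlation} between its input and the interference. Gaussian auxiliaries in the bound of~\cite{Bunin} fall strictly short at every input power, even with time sharing, power control and blocks of any length. They can lose nearly half of the capacity (Proposition~\ref{PROP:gauss}). A second non-Gaussian scheme shows that the one-bit threshold cannot be lowered to $0.36$ bit (Proposition~\ref{PROP:example}).

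The converses draw on several earlier ideas. Outer bounds with auxiliary receivers were developed by Gohari and Nair~\cite{GohariNair}. Building a virtual channel from the optimality conditions of the Gaussian problem is the channel enhancement method of~\cite{WSS}, which was applied to WTCs in~\cite{LiuShamai}. The conditional entropy power inequality (EPI) has long been used in Gaussian converses~\cite{Bergmans,Oohama}. The new element here is a long chain of virtual receivers. Each link adds a faint observation of the state and then compresses the result. Gains from non-Gaussian inputs were found in other Gaussian networks by Abbe and Zheng~\cite{AbbeZheng}.

\subsection{Organization}

Section~\ref{SEC:setup} describes the problem and Section~\ref{SEC:main} states the theorems. Section~\ref{SEC:tight} draws capacity results from them, and Section~\ref{SEC:past} compares them with earlier work. The theorems are proved in Sections~\ref{SEC:proof12} and~\ref{SEC:proof3}. Section~\ref{SEC:summary} concludes.

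\section{Preliminaries and Problem Set-Up}\label{SEC:setup}

\subsection{Preliminaries}

Logarithms are natural, so one bit equals $\log 2$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\Id$ for an identity matrix and $\preceq$ for the semidefinite order.

We use two conditional forms of the EPI. Let $B$ be a random vector in $\R^m$ with finite second moment and finite $h(B|U)$. Let $N$ be a non-degenerate Gaussian vector independent of $(B,U)$. Then, for $0<t<1$,
\begin{align}
e^{\frac2m h(B+N|U)}&\ge e^{\frac2m h(B|U)}+e^{\frac2m h(N)},\label{EQ:epi}\\
h(B+N|U)&\ge t\,h\big(B/\sqrt t\,\big|\,U\big)+(1-t)\,h\big(N/\sqrt{1-t}\big).\label{EQ:lieb}
\end{align}
Both follow from the unconditional forms~\cite{DCT} by averaging over $U$, with Jensen's inequality in the case of \eqref{EQ:epi}. Equality holds in \eqref{EQ:lieb} if $(B,U)$ is jointly Gaussian and $\Cov(N)=\frac{1-t}{t}\Cov(B|U)$.

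\subsection{Problem Setup}

The Gaussian SD-WTC is the memoryless channel
\begin{equation}
Y=H_1X+H_2S+\sigma N_Y,\qquad Z=G_1X+G_2S+N_Z.\label{EQ:model}
\end{equation}
The input $X$ and the receiver's output $Y$ lie in $\R^k$, the matrix $H_1$ is invertible, and $\sigma>0$. The state $S\in\R^d$ and the noise $N_Y$ are standard Gaussian vectors. The eavesdropper's output $Z$ has any finite dimension. Its noise $N_Z$ is centered Gaussian with any covariance, possibly singular. The noises are independent of the states and of the encoder's choices. Only the two marginal channels matter, so we also take $N_Y$ and $N_Z$ to be independent. The receiver's noiseless signal is denoted by
\[
A\triangleq H_1X+H_2S.
\]
Codes and performance criteria are those of~\cite{Bunin}, with a power constraint $P>0$ added.

\begin{definition}[Code]
An $(n,R_M,R_K)$-code has $\lfloor e^{nR_M}\rfloor$ messages and $\lfloor e^{nR_K}\rfloor$ keys. The message $M$ is independent of $S^n$. A stochastic encoder maps $(M,S^n)$ to a key $K$ and an input $X^n$ with $\sum_i|X_i|^2\le nP$. A decoder maps $Y^n$ to an estimate of $(M,K)$.
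\end{definition}

\begin{definition}[Capacity Region]
A pair $(R_M,R_K)\in\R_+^2$ is achievable if there is a sequence of $(n,R_M,R_K)$-codes for which the following tend to zero:
\begin{enumerate}
\item the decoding error probability, maximized over messages;
\item the total variation between the law of $K$ given $M=m$ and the uniform law, maximized over $m$;
\item the leakage $I(M,K;Z^n)$, maximized over message distributions (semantic security~\cite{BTV}).
\end{enumerate}
The capacity region $\cC$ is the closure of the set of achievable pairs. It is convex by time sharing. The SM capacity $\CSM$ is the largest $R_M$ in $\cC$.
\end{definition}

\section{Main Results}\label{SEC:main}

Let $\RDP$ be the closure of the set of pairs $(R_M,R_K)\in\R_+^2$ that satisfy
\begin{subequations}\label{EQ:dp}
\begin{align}
R_M&<I(L;Y)-I(L;S),\\
R_M+R_K&<I(L;Y)-I(L;Z)
\end{align}
\end{subequations}
for some non-degenerate centered Gaussian vector $(X,S)$ with $\E|X|^2=P$, and some auxiliary $L=X+\alpha S$ with $\alpha\in\R^{k\times d}$. This is the region of dirty-paper coding with a single layer, where the input may be correlated with the state.

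\begin{theorem}[Capacity Region above One Bit]\label{TM:scalar}
For every channel \eqref{EQ:model} with $k=1$,
\[
\cC\cap\{R_M>\log2\}=\RDP\cap\{R_M>\log 2\}.
\]
\end{theorem}

\begin{theorem}[Multiple Antennas]\label{TM:mimo}
For any $k$, put $\kappa=1+(\|H_1\|\sqrt P+\|H_2\|)^2/\sigma^2$ and
\[
R^*=\tfrac{k-1}2\log\kappa+\tfrac k2\log2+\log3 .
\]
Then $\cC\cap\{R_M>R^*\}=\RDP\cap\{R_M>R^*\}$.
\end{theorem}

\begin{remark}[Interpretation of Theorems~\ref{TM:scalar} and~\ref{TM:mimo}]
The proof compares a given code with the best Gaussian auxiliary. At each virtual receiver it records the \emph{excess} of the code's information over that of the auxiliary. We transform $Z$ into $Y$ by steps that either do not raise the excess or average it with the excess at $S$. The excess at $Y$ is then at most an average of those at $Z$ and $S$. Hence the code cannot beat the auxiliary in both lines of \eqref{EQ:dp}. The steps raise the signal-to-noise ratio of the auxiliary, so they can end at $Y$ only if $Y$ is sufficiently better than both $Z$ and $S$. A margin of one bit is enough.
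\end{remark}

We turn to low rates. Consider the single-antenna channel
\begin{equation}
Y=X+\epsilon\langle h,S\rangle+N_Y,\qquad Z=X+\epsilon\langle g,S\rangle+N_Z,\label{EQ:weakmodel}
\end{equation}
where $h\neq g$ lie in $\R^d$, $N_Y$ has variance $1$ and $N_Z$ has variance $\nu\in(0,1)$. At $\epsilon=0$ its capacity region is $\{(0,0)\}$. For $\epsilon>0$, put
\[
D=\langle h-g,S\rangle,\qquad \Delta=|h-g|^2,\qquad P_\epsilon=\big(\sqrt P+\epsilon\max\{|h|,|g|\}\big)^2 .
\]

\begin{theorem}[Capacity under Weak Interference]\label{TM:weak}
For the channel \eqref{EQ:weakmodel},
\begin{equation}
\lim_{\epsilon\to0}\frac{\CSM}{\epsilon^2}=\lim_{\epsilon\to0}\ \max_{\cC}\frac{R_M+R_K}{\epsilon^2}=\frac{\Delta}{1-\nu}\cdot\frac{P}{2P+1+\nu}.\label{EQ:slope}
\end{equation}
Moreover, for every $\epsilon>0$,
\begin{equation}
\CSM\le\frac{\epsilon^2\Delta}{1-\nu}\cdot\frac{P_\epsilon}{2P_\epsilon+1+\nu}.\label{EQ:finite}
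\end{equation}
\end{theorem}

A message can serve as a key, so \eqref{EQ:slope} determines the whole region to first order in $\epsilon^2$.

\begin{remark}[Interpretation of Theorem~\ref{TM:weak}]
Up to a small correction, the optimal encoder sends $X=\pm\sqrt{P/\Delta}\,D$, where the sign is a symbol of a binary wiretap code. The eavesdropper sees almost the same Gaussian law under either sign. At the receiver, the input adds to $\epsilon D$ constructively or destructively, and the sign shows in the received power. Uncoded transmission of $D$ attains the distortion limit at all noise levels at once~\cite{Goblick}. This is why every link in the converse is tight. The scheme uses the state causally, so \eqref{EQ:slope} also holds with causal state information.
\end{remark}

\section{Tight Capacity Results}\label{SEC:tight}

Let $R_{\mathsf{DP}}$ be the supremum of $I(L;Y)-\max\{I(L;S),I(L;Z)\}$ over the choices allowed in \eqref{EQ:dp}.

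\begin{corollary}\label{COR:tight}
For the channel \eqref{EQ:model}, the following hold.
\begin{enumerate}
\item If $k=1$ and either $\CSM$ or $R_{\mathsf{DP}}$ exceeds one bit, then $\CSM=R_{\mathsf{DP}}$.
\item If $k=1$ and the largest sum rate in $\RDP$ is attained at a point with $R_M>\log 2$, then $\cC=\RDP$.
\item If $N_Z$ is non-degenerate, then for any $k$ there is $\sigma_0>0$ such that $\CSM=R_{\mathsf{DP}}$ for all $\sigma<\sigma_0$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
The first claim is immediate from Theorem~\ref{TM:scalar}.

For the second, suppose that some point of $\cC$ had a larger sum rate. Mixing a little of it into the given point would contradict Theorem~\ref{TM:scalar}. So a point of $\cC$ with $R_M\le\log2$ has message rate and sum rate no larger than those of the given point, and it lies in $\RDP$.

For the third, fix any admissible $(X,S)$ and take $L=H_1^{-1}A$. This gives $R_{\mathsf{DP}}\ge k\log(1/\sigma)-O(1)$, whereas $R^*=(k-1)\log(1/\sigma)+O(1)$. Apply Theorem~\ref{TM:mimo}.
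\end{IEEEproof}

Both regimes occur in the following example, in which the eavesdropper sees the transmitted signal perfectly.

\begin{proposition}[A Fully Exposed Input]\label{PROP:example}
Let $Y=X+\sqrt P\,S+N_Y$ and $Z=X$, with $k=d=1$. Then
\[
\CSM=\frac12\log\frac{(1+4P)^2}{16P}\qquad\text{for }P\ge\frac72 .
\]
For $\frac14<P<\frac{2e-1}4$ the right-hand side still equals $R_{\mathsf{DP}}$, but $\CSM$ is strictly larger.
\end{proposition}

The proof is in Appendix~\ref{APP:example}. At $P=\frac{2e-1}{4}$ the formula gives $\frac12\log\frac{e^2}{2e-1}$, which exceeds $0.36$ bit. The threshold of Theorem~\ref{TM:scalar} is therefore within a factor of three of the best possible one.

\section{Comparison with Previous Results}\label{SEC:past}

\subsection{The Superposition Inner Bound}

The region of~\cite[Theorem 1]{Bunin} consists of the non-negative pairs with
\begin{subequations}\label{EQ:bunin}
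\begin{align}
R_M&\le I(U,V;Y)-I(U,V;S),\label{EQ:bunin1}\\
R_M+R_K&\le I(V;Y|U)-I(V;Z|U)-\big[I(U;S)-I(U;Y)\big]^+.\label{EQ:bunin2}
\end{align}
\end{subequations}
Theorems~\ref{TM:scalar} and~\ref{TM:mimo} show that this formula is tight at high rates, with a constant $U$ and a Gaussian $V$.

For the comparison at low rates we give Gaussian signaling considerable freedom. Apply \eqref{EQ:bunin} to blocks of any length $\ell$ and divide by $\ell$. Let $U$ contain a finite time-sharing variable $\Theta$ that is independent of $S^\ell$. Require only that $(U,V,X^\ell,S^\ell)$ be jointly Gaussian given $\Theta$, with auxiliaries of any dimension, and that $\E|X^\ell|^2\le\ell P$. Let $R_{\mathsf G}$ be the supremum of $R_M+R_K$ over all these choices.

\begin{proposition}[Gaussian Signaling Is Sub-Optimal]\label{PROP:gauss}
For the channel \eqref{EQ:weakmodel},
\[
\lim_{\epsilon\to0}\frac{R_{\mathsf G}}{\epsilon^2}=\frac{\Delta}{1-\nu}\cdot\frac{P}{2P+2},
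\qquad\text{and hence}\qquad
\lim_{\epsilon\to0}\frac{\CSM}{R_{\mathsf G}}=\frac{2P+2}{2P+1+\nu}>1 .
\]
\end{proposition}

The proof is in Appendix~\ref{APP:gauss}. The last ratio tends to $2$ as $P,\nu\to0$. A Gaussian auxiliary carries information only in the conditional mean of $(X,S)$, and time sharing changes the covariance only in public. The optimal scheme makes the covariance itself the secret.

\subsection{Earlier Gaussian Results}

The channels with a degraded eavesdropper studied in~\cite{Mitrpant,ChenVinck,Khisti,ElHalabi} are instances of \eqref{EQ:model} with $k=d=1$, and rates of the form \eqref{EQ:dp} go back to those works. Their upper bounds treat reliability and secrecy separately, and they meet the achievable rates in some parameter ranges. Corollary~\ref{COR:tight} closes the half-bit gap of~\cite{ElHalabi} whenever the SM capacity exceeds one bit, and it does not need degradedness.

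\section{Proof of Theorems~\ref{TM:scalar} and~\ref{TM:mimo}}\label{SEC:proof12}

\textbf{Achievability:} The inclusion $\RDP\subseteq\cC$ follows from the single-layer case of the scheme in~\cite{Bunin}. We state a version for continuous alphabets and prove it in Appendix~\ref{APP:ach}.

\begin{lemma}[Single-Layer Coding]\label{LEM:ach}
Let $(V,X^\ell)$ be jointly distributed with $\ell$ i.i.d. states, with $\E|X^\ell|^2\le\ell P$. Suppose that $|X^\ell|^2$ and the information densities of $(V,S^\ell)$ and $(V,Z^\ell)$ have finite exponential moments of some positive order. Then $\cC$ contains every non-negative pair with
\[
\ell R_M<I(V;Y^\ell)-I(V;S^\ell),\qquad \ell(R_M+R_K)<I(V;Y^\ell)-I(V;Z^\ell).
\]
\end{lemma}

The rest of this section is the converse.

\textbf{Observations:} Fix a code with a uniform message, and write $V=(M,K)$ and $T_i=(X_i,S_i)$. An \emph{observation} is a channel $O=BT+N$, where $B$ is a matrix and $N$ is centered Gaussian noise, possibly degenerate. Applied to the code, it gives $O_i=BT_i+N_i$ with i.i.d. noise independent of $(V,T^n)$. Put
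\[
\iota(O)=\tfrac1nI(V;O^n).
\]
Thus $Y$, $Z$ and $S$ are observations. If $(R_M,R_K)$ is achievable, then for every $\delta>0$ some code satisfies
\begin{equation}
\iota(Y)\ge R_M+R_K-\delta,\qquad \iota(S)\le R_K,\qquad \iota(Z)\le\delta.\label{EQ:fano}
\end{equation}
The first bound uses Fano's inequality and the near-uniformity of the key. The second uses $I(M;S^n)=0$, and the third is the secrecy requirement.

Let $\Sigma$ be the matrix $\frac1n\sum_i\E[T_iT_i^\top]$, with a non-negative multiple of $\Id$ added to its $X$-block so that this block has trace $P$. A subscript $\Sigma$ refers to one channel use with $T\sim\mathcal N(0,\Sigma)$. Let $O$ and $J$ be observations with independent noises, and let the noise of $J$ be non-degenerate. Then
\begin{equation}
\tfrac1nh(J^n|O^n)\le h_\Sigma(J|O),\qquad\text{and so}\qquad\tfrac1nI(T^n;J^n|O^n)\le I_\Sigma(T;J|O).\label{EQ:maxent}
\end{equation}
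To see this, subtract from $J_i$ the linear estimate based on $O_i$ that is optimal under $\Sigma$, and use the maximum entropy property of the Gaussian law. In particular, for $O\in\{S,Z\}$,
\begin{equation}
\iota(Y)-\iota(O)\le\tfrac1nI(T^n;Y^n|O^n)\le\tfrac12\log\det\big(\Id+\sigma^{-2}\Cov_\Sigma(A|O)\big).\label{EQ:cut}
\end{equation}

\textbf{Canonical Form:} Assume that $\Sigma\succ0$. Fix an auxiliary $X+\alpha S$ with finite information about $Z$ under $\Sigma$, and whiten it to obtain $L$. Let $W$ be the whitened version of $S-\E_\Sigma[S|L]$. Then $(L,W)$ is an invertible linear function of $T$, and it is standard Gaussian under $\Sigma$. For some $\eta\in\R^{d\times k}$, the vector
\[
\tilde S=W+\eta L
\]
is an invertible linear function of $S$. Define the \emph{excess} of an observation by
\[
\ex(O)=\iota(O)-I_\Sigma(L;O).
\]
For $q\in\R^{d\times k}$ and a symmetric matrix $r\succeq q^\top q$, consider the observation
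\[
O(q,r)=rL+q^\top W+N,\qquad\Cov(N)=r-q^\top q,
\]
and abbreviate its excess to $\ex(q,r)$. Under $\Sigma$ it equals $rL$ plus independent noise of covariance $r$. Hence $I_\Sigma(L;O(q,r))=\frac12\log\det(\Id+r)$.

Any observation $O$ with $I_\Sigma(L;O)<\infty$ can be reduced to this form. Put $r_O=\Cov_\Sigma(L|O)^{-1}-\Id$. The linear statistic $(\Id+r_O)\E_\Sigma[L|O]$ has covariance $r_O(\Id+r_O)$, and its cross-covariance with $L$ is $r_O$. It is therefore $O(q_O,r_O)$ for some $q_O$. It retains all the information about $L$ under $\Sigma$, and it cannot have more information about $V$ than $O$ does. Thus
\begin{equation}
\ex(q_O,r_O)\le\ex(O).\label{EQ:compress}
\end{equation}
If $r_Y\succ0$, the statistic is an invertible function of $Y$, so $\ex(q_Y,r_Y)=\ex(Y)$. For the state, $(q_S,r_S)=(\eta,\eta^\top\eta)$.

The matrix $q_O$ is a gradient. Indeed, $\Cov_\Sigma(L,W|O)=-(\Id+r_O)^{-1}q_O^\top$. Expanding the log-determinants in $\xi\in\R^{d\times k}$ then gives
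\begin{equation}
I_\Sigma(L+\xi^\top W;O)=I_\Sigma(L;O)+\tr(q_O^\top\xi)+o(\|\xi\|).\label{EQ:grad}
\end{equation}

\textbf{The Two Steps:} The links of the chain are of two kinds.

\begin{lemma}\label{LEM:steps}
\begin{enumerate}
\item[(a)] If $r'\succeq r\succeq q^\top q$, then $\ex(q,r')\le\ex(q,r)$.
\item[(b)] Let $r\succ q^\top q$ and $t\in[0,1]$. Put $\Xi=\Id-qr^{-1}q^\top\succ0$ and
\begin{equation}
q'=q+t(\eta-q),\qquad r'=r+t(\eta-q)^\top\Xi^{-1}(\eta-q).\label{EQ:step}
\end{equation}
Then $\ex(q',r')\le(1-t)\ex(q,r)+t\ex(S)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Write $O=O(q,r)$, with noise $N$.

(a) Let $J=(r'-r)L+N'$, where the fresh noise $N'$ has covariance $r'-r$. We regard $J$ as a vector in the range of $r'-r$. By \eqref{EQ:maxent},
\[
\iota(O,J)-\iota(O)\le I_\Sigma(T;J|O)=I_\Sigma(L;J|O).
\]
So $\ex(O,J)\le\ex(O)$. The sum $O+J$ is $O(q,r')$, and under $\Sigma$ it has the same information about $L$ as $(O,J)$. Data processing completes the proof.

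(b) The case $t=0$ is trivial. For $t>0$ let $J=\tilde S+N'$, where the fresh noise $N'$ has covariance $\frac{1-t}t\Xi$. We first show that
\begin{equation}
\ex(O,J)\le(1-t)\ex(O)+t\ex(S).\label{EQ:average}
\end{equation}
If $t=1$, then $\iota(O,S)-\iota(S)\le I_\Sigma(T;O|S)=I_\Sigma(L;O|S)$ by \eqref{EQ:maxent}, which is \eqref{EQ:average}.

Let $t<1$. The chain rule gives
\[
I(S^n;V,O^n)=I(V;S^n)+I(V,S^n;O^n)-I(V;O^n).
\]
The same identity holds under $\Sigma$ with $L$ in place of $V$. Moreover, $\frac1nI(V,S^n;O^n)\le I_\Sigma(T;O)=I_\Sigma(L,S;O)$. Since $\frac1nh(\tilde S^n)=h_\Sigma(\tilde S)$, subtracting the two identities yields
\[
h_\Sigma(\tilde S|L,O)-\tfrac1nh(\tilde S^n|V,O^n)\le\ex(S)-\ex(O).
\]
Now apply \eqref{EQ:lieb} to $J^n$ given $(V,O^n)$. Its counterpart under $\Sigma$ is an equality, because $\Cov_\Sigma(\tilde S|L,O)=\Xi$. Therefore
\[
h_\Sigma(J|L,O)-\tfrac1nh(J^n|V,O^n)\le t\,[\ex(S)-\ex(O)].
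\]
Adding $\frac1nh(J^n|O^n)-h_\Sigma(J|O)\le0$ gives \eqref{EQ:average}.

It remains to compress $(O,J)$. We have
\[
J-qr^{-1}O=(\eta-q)L+\big(\Xi W-qr^{-1}N+N'\big).
\]
Under $\Sigma$, the bracket has covariance $\Xi/t$ and is independent of $L$ and of $O-rL$. Hence $I_\Sigma(L;O,J)=\frac12\log\det(\Id+r')$. Consider the statistic
\[
O+t(\eta-q)^\top\Xi^{-1}\big(J-qr^{-1}O\big).
\]
Its coefficients on $L$ and $W$ are $r'$ and $q'^\top$, and after removal of $r'L$ it has covariance $r'$. It is thus $O(q',r')$. Data processing gives $\ex(q',r')\le\ex(O,J)$.
\end{IEEEproof}

\textbf{The Chain:} When $k=1$, many small steps cost less than one large step. They will follow the curve provided by the next lemma.

\begin{lemma}\label{LEM:ode}
There is a continuously differentiable function $\rho:[-1,1]\to(1,4]$ with
\[
\rho'(x)=\frac{(1-x)\rho(x)}{\rho(x)-x^2}.
\]
\end{lemma}

\begin{IEEEproof}
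For $v\ge\frac34$, put $u=1-v+v\log\frac{4v}3$, $\rho=1/u$ and $x=(1-v)/u$. Then $u$ increases from $\frac14$. Also $x\le1$, with equality at $v=\frac34$. At $v=2$ we have $u=2\log\frac83-1<1$, so $x<-1$. Let $v_1<2$ be the first value at which $x=-1$. There $u=v_1-1<1$. On $[\frac34,v_1]$ we therefore have $1<\rho\le4$ and $|x|\le1$. Using $du/dv=(u-1+v)/v$, we find
\[
\frac{dx}{dv}=-\frac{\rho-x^2}{v}<0,\qquad\frac{d\rho}{dv}=-\frac{(1-x)\rho}{v}.
\]
So $\rho$ is a function of $x\in[-1,1]$ with the stated derivative.
\end{IEEEproof}

\begin{lemma}[Extremal Inequality]\label{LEM:extremal}
Suppose that $q_Y=\mu q_Z+(1-\mu)\eta$ for some $\mu\in[0,1]$, and that
\begin{equation}
\Id+r_Y\succeq c\,(\Id+r_Z),\qquad\Id+r_Y\succeq c\,(\Id+r_S),\label{EQ:margin}
\end{equation}
where either $c=9$, or $c=4$ and $k=1$. Then
\[
\ex(Y)\le\mu\ex(Z)+(1-\mu)\ex(S).
\]
\end{lemma}

\begin{IEEEproof}
By \eqref{EQ:margin}, $r_Y\succ0$. In view of \eqref{EQ:compress} and Lemma~\ref{LEM:steps}, it suffices to pass from $(q_Z,r_Z)$ to $(q_Y,r_Y)$ by steps (a) and (b), with the product of the factors $1-t$ equal to $\mu$.

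Let $c=9$ and $m=r_Y/9$. Then $m\succeq r_Z\succeq q_Z^\top q_Z$ and $m\succeq\eta^\top\eta$. Use (a) to move to $(q_Z,3m)$, and then (b) with $t=1-\mu$. Here $\Xi\succeq\frac23\Id$ and $(\eta-q_Z)^\top(\eta-q_Z)\preceq4m$. We arrive at $(q_Y,r')$ with $r'\preceq3m+6m=r_Y$, and we finish with (a).

Let $c=4$ and $k=1$, so that $q$ is a vector and $r$ is a scalar. Put $m=\max\{r_Z,|\eta|^2\}+\frac12$. Then $4m+1\le r_Y$. Parametrize a line through $q_Z$ and $\eta$ as
\[
q(x)=q_0+xw,\qquad\langle q_0,w\rangle=0,\qquad|q_0|^2+|w|^2=m.
\]
Since $|q_Z|^2<m$ and $|\eta|^2<m$, we can orient it so that $q_Z=q(x_Z)$ and $\eta=q(x_S)$ with $-1<x_Z\le x_S<1$. Put
\[
\tilde\rho(x)=\rho(x)+\frac{1+x}{2m},\qquad r(x)=|q_0|^2+|w|^2\tilde\rho(x).
\]
For $|x|\le1$ we have $|q(x)|^2\le m<r(x)\le4m+1$.

A step (b) from $(q(x),r(x))$ with $x\le x_S$ leads to $q(x')$, where $x'=x+t(x_S-x)$. Since $\Xi^{-1}=\Id+qq^\top/(r-|q|^2)$, the step increases $r$ by
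\[
|w|^2(x'-x)(x_S-x)\frac{\tilde\rho(x)}{\tilde\rho(x)-x^2}\le|w|^2(x'-x)\rho'(x).
\]
The inequality uses $x_S<1$, $\tilde\rho\ge\rho$ and Lemma~\ref{LEM:ode}. Now $\tilde\rho'=\rho'+\frac1{2m}$, and $\rho'$ is uniformly continuous. Hence the increase is at most $r(x')-r(x)$ once $x'-x$ is below a fixed positive number. A step (a) then returns us to the curve, at $(q(x'),r(x'))$.

Choose a fine partition $1=u_0>u_1>\dots>u_N=\mu$, and put $x_j=x_S-u_j(x_S-x_Z)$. Use (a) to move from $(q_Z,r_Z)$ to $(q(x_0),r(x_0))$. Move from $x_j$ to $x_{j+1}$ as above, with $1-t=u_{j+1}/u_j$. These factors have product $\mu$, and $q(x_N)=q_Y$. A last step (a) reaches $r_Y$.
\end{IEEEproof}

\textbf{Choice of the Auxiliary:} Let $(R_M,R_K)$ be achievable, with $R_M$ above the threshold of the theorem being proved. Choose $a$ strictly between the threshold and $R_M$, and put $b=a+R_K$. By \eqref{EQ:fano}, some code satisfies
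\begin{equation}
\iota(Y)-\iota(S)>a,\qquad\iota(Y)-\iota(Z)>b.\label{EQ:ab}
\end{equation}
For $O\in\{S,Z\}$, every eigenvalue of $\Id+\sigma^{-2}\Cov_\Sigma(A|O)$ is at most $\kappa$. By \eqref{EQ:cut}, it follows that
\begin{equation}
\Id+\sigma^{-2}\Cov_\Sigma(A|O)\succeq e^{2a}\kappa^{1-k}\,\Id\succeq2\,\Id.\label{EQ:eig}
\end{equation}
With $O=S$, this shows that $\Sigma\succ0$. Define
\begin{equation}
F=\max_L\ \min\big\{I_\Sigma(L;Y)-I_\Sigma(L;S)-a,\ I_\Sigma(L;Y)-I_\Sigma(L;Z)-b\big\},\label{EQ:F}
\end{equation}
where $L$ ranges over $k$-tuples of linearly independent linear forms in $T$. The objective depends only on the span of the forms, and it is upper semicontinuous on the compact set of such spans. It is finite at $L=A$ by \eqref{EQ:eig}. So the maximum is attained. A maximizer has finite information about $S$ and $Z$. In particular, it is equivalent to some $X+\alpha S$.

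It suffices to prove that $F\ge0$, since letting $a\uparrow R_M$ then gives $(R_M,R_K)\in\RDP$.

Take the canonical form with respect to a maximizer. The first-order condition for \eqref{EQ:F} says that some convex combination of the gradients of the active terms vanishes. By \eqref{EQ:grad}, this reads $q_Y=\mu q_Z+(1-\mu)\eta$. Here $\mu<1$ only if the first term in \eqref{EQ:F} equals $F$, and $\mu>0$ only if the second does. If \eqref{EQ:margin} holds, then Lemma~\ref{LEM:extremal} gives
\[
(1-\mu)[\iota(Y)-\iota(S)]+\mu[\iota(Y)-\iota(Z)]\le(1-\mu)a+\mu b+F.
\]
Comparing with \eqref{EQ:ab}, we conclude that
\begin{equation}
\text{if \eqref{EQ:margin} holds at a maximizer, then }F>0.\label{EQ:key}
\end{equation}

\textbf{Completion for Theorem~\ref{TM:scalar}:} Suppose that $F<0$. Decrease $\sigma$, keeping the code and $\Sigma$ fixed. This preserves \eqref{EQ:ab}, by data processing. The value $F$ is continuous in $\sigma$, and the choice $L=A$ shows that $F\to\infty$ as $\sigma\to0$. So $F=0$ for some $\sigma$. At that value, a maximizer satisfies
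\[
\frac12\log\frac{1+r_Y}{1+r_O}\ge a>\log2,\qquad O\in\{S,Z\}.
\]
This is \eqref{EQ:margin} with $c=4$, and it contradicts \eqref{EQ:key}. Hence $F\ge0$ for the original channel.\hfill\IEEEQED

\textbf{Completion for Theorem~\ref{TM:mimo}:} We have $\Cov_\Sigma(A|Y)\preceq\sigma^2\Id$. Together with \eqref{EQ:eig}, this gives, for $O\in\{S,Z\}$,
\[
I_\Sigma(A;Y)-I_\Sigma(A;O)\ge\tfrac12\log\det\big(\sigma^{-2}\Cov_\Sigma(A|O)\big)\ge\tfrac12\log\det\big(\Id+\sigma^{-2}\Cov_\Sigma(A|O)\big)-\tfrac k2\log2.
\]
By \eqref{EQ:cut} and \eqref{EQ:ab}, $F\ge-\frac k2\log2$. Since $a>R^*$, a maximizer satisfies
\[
\det(\Id+r_Y)\ge9\kappa^{k-1}\det(\Id+r_O),\qquad O\in\{S,Z\}.
\]
Under $\Sigma$ we may write $Y$ as $BL$ plus independent noise of covariance at least $\sigma^2\Id$, where $BB^\top\preceq\Cov_\Sigma(A)$. Thus $\Id+r_Y\preceq\kappa\Id$. The $k$ eigenvalues of $(\Id+r_O)^{-1/2}(\Id+r_Y)(\Id+r_O)^{-1/2}$ are therefore at most $\kappa$, and their product is at least $9\kappa^{k-1}$. So each is at least $9$. This is \eqref{EQ:margin} with $c=9$, and \eqref{EQ:key} gives $F>0$.\hfill\IEEEQED

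\section{Proof of Theorem~\ref{TM:weak}}\label{SEC:proof3}

\textbf{Converse:} Take a code that satisfies \eqref{EQ:fano}, and an integer $m\ge1$. Put $u=(1-\nu)/m$ and $\tau_j=\nu+ju$. Let $\delta_0,\dots,\delta_{m-1}$ be positive numbers with sum $1$. Define observations by
\[
O_0=Z,\qquad O_{j+1}=O_j+J_j,\qquad J_j=\epsilon\delta_jD+N'_j,
\]
where the $N'_j$ are fresh noises of variance $u$. Then $O_m$ is the channel to $Y$. Each $O_j$ has noise variance $\tau_j$ and signal power at most $P_\epsilon$. Hence
\[
\tfrac1nI(D^n;V,O_j^n)\le\iota(S)+\tfrac1nI(T^n;O_j^n)\le R_K+\tfrac12\log\Big(1+\frac{P_\epsilon}{\tau_j}\Big).
\]
Equivalently,
\[
\tfrac1nh(D^n|V,O_j^n)\ge\tfrac12\log\big(2\pi e\,\Delta\,\omega(\tau_j)\big),\qquad\omega(\tau)\triangleq e^{-2R_K}\frac{\tau}{P_\epsilon+\tau}.
\]
Data processing gives $\iota(O_{j+1})-\iota(O_j)\le\frac1n[h(J_j^n)-h(J_j^n|V,O_j^n)]$. By \eqref{EQ:epi},
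\[
\iota(O_{j+1})-\iota(O_j)\le\frac12\log\frac{u+\epsilon^2\delta_j^2\Delta}{u+\epsilon^2\delta_j^2\Delta\,\omega(\tau_j)}\le\frac{\epsilon^2\Delta}{2}\cdot\frac{\delta_j^2\,(1-\omega(\tau_j))}{u}.
\]
Choose $\delta_j$ proportional to $1/(1-\omega(\tau_j))$, sum over $j$, and let $m\to\infty$. With \eqref{EQ:fano}, this shows that every point of $\cC$ satisfies
\begin{equation}
R_M+R_K\le\frac{\epsilon^2\Delta}2\left(\int_\nu^1\frac{d\tau}{1-\omega(\tau)}\right)^{-1}.\label{EQ:outer}
\end{equation}
For $R_K=0$ the integral equals $(1-\nu)(2P_\epsilon+1+\nu)/(2P_\epsilon)$, which proves \eqref{EQ:finite}. In general the integral is at least $1-\nu$, so $R_K=O(\epsilon^2)$ uniformly on $\cC$. Hence $\omega(\tau)\to\tau/(P+\tau)$ uniformly as $\epsilon\to0$, and \eqref{EQ:outer} gives the upper bound in \eqref{EQ:slope}.

\textbf{Direct:} Let $V$ be uniform on $\{-1,1\}$ and independent of $S$. For a constant $\xi$, set
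\[
X=\big(\sqrt{P'}\,V+\epsilon\xi\big)\frac D{\sqrt\Delta}-\epsilon\langle g,S\rangle,
\]
where $P'=P-O(\epsilon^2)$ is chosen so that $\E X^2=P$. Given $V$, the outputs $Y$ and $Z$ are centered Gaussians, with respective variances
\[
1+\big(\sqrt{P'}+V\epsilon(\xi+\sqrt\Delta)\big)^2\qquad\text{and}\qquad\nu+\big(\sqrt{P'}+V\epsilon\xi\big)^2 .
\]
The family $\mathcal N(0,1+s)$ has Fisher information $\frac12$ at $s=0$. An equiprobable choice between $\mathcal N(0,1+s)$ and $\mathcal N(0,1-s)$ therefore conveys $s^2/4+o(s^2)$ nats. After rescaling the outputs, we obtain
\[
I(V;Y)-I(V;Z)=\epsilon^2P\left[\frac{(\xi+\sqrt\Delta)^2}{(P+1)^2}-\frac{\xi^2}{(P+\nu)^2}\right]+o(\epsilon^2).
\]
The maximum of the bracket over $\xi$ is
\[
\frac{\Delta}{(P+1)^2-(P+\nu)^2}=\frac{\Delta}{(1-\nu)(2P+1+\nu)}.
\]
Since $I(V;S)=0$, Lemma~\ref{LEM:ach} shows that $\CSM\ge I(V;Y)-I(V;Z)$. This matches the converse.\hfill\IEEEQED

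\section{Summary and Concluding Remarks}\label{SEC:summary}

We determined the SM-SK capacity region of the Gaussian SD-WTC with a single-antenna main channel, against any eavesdropper, at all message rates above one bit. We also obtained a multi-antenna version. Under weak interference and a less noisy eavesdropper, we determined the region to first order and showed that Gaussian auxiliaries do not attain it. Thus Gaussian signaling, although optimal for the WTC and for the dirty-paper channel separately, can fail when the two are combined.

The exact region remains open in general when the message rate is below one bit and the interference is not weak. Proposition~\ref{PROP:example} shows that the gain over dirty-paper coding extends well into this range. The smallest valid threshold in Theorem~\ref{TM:scalar}, which lies between $0.36$ bit and one bit, is also unknown.

\appendices

\section{Proof of Lemma~\ref{LEM:ach}}\label{APP:ach}

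Treat each block of length $\ell$ as one letter, with joint law $p$. Choose $R_J$ such that
\[
\max\{I(V;Z),\,I(V;S)-R_K\}<R_J<I(V;Y)-R_M-R_K .
\]
Draw codewords $v^n(m,k,j)$ independently from $p_V^n$, where $j$ has rate $R_J$. For each message $m$, define an \emph{ideal} law in which $(k,j)$ is uniform and $(S^n,X^n)$ is generated from the codeword through $p^n_{S,X|V}$. Given $(m,s^n)$, the actual encoder samples $(k,j,x^n)$ from the ideal conditional law. Given $m$, the total variation between the actual and ideal laws then equals that between their $S^n$-marginals.

We use the soft-covering bound of~\cite[Section VII]{Cuff}. For a random codebook of $N$ words and any $\tau$, the expected total variation between the induced output law and its mean is at most $\mathbb P(i>\tau)+\frac12\sqrt{e^\tau/N}$, where $i$ is the information density. Combine this with Chernoff's bound. Under the ideal law, on average over codebooks, the law of $S^n$ given $m$ is exponentially close to $p_S^n$. Likewise, the law of $Z^n$ given $(m,k)$ is exponentially close to $p_Z^n$. The average error probability in decoding $(m,k,j)$ vanishes, by the channel coding theorem.

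Append a small fraction of idle channel uses. The power constraint is then violated with exponentially small average probability, and in that event the encoder sends zero.

By Markov's inequality, there are a codebook and a set of half of its messages with the following properties. For each of these messages, the error probability vanishes uniformly, and the actual law of $(K,Z^n)$ is within $e^{-cn}$ of the product of the uniform law and $p_Z^n$, for some $c>0$. For every message distribution, $(M,K)$ and $Z^n$ are thus within $e^{-cn}$ of being independent. The alphabet of $(M,K)$ has size $e^{O(n)}$, so continuity of conditional entropy gives $I(M,K;Z^n)=O(ne^{-cn})$.\hfill\IEEEQED

\section{Proof of Proposition~\ref{PROP:example}}\label{APP:example}

\textbf{The Dirty-Paper Rate:} Write $S_0=\sqrt PS$. In \eqref{EQ:dp}, the variables $A=X+S_0$ and $B=X-S_0$ are independent, with variances $4P\gamma$ and $4P(1-\gamma)$ for some $\gamma\in(0,1)$. Given $L$, the covariance of $(A,B)$ is $(a,b)^\top(a,b)$ for some $a^2\le4P\gamma$ and $b^2\le4P(1-\gamma)$. Hence
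\[
I(L;Y)-\frac{I(L;S)+I(L;Z)}2=\frac12\log\frac{(1+4P\gamma)\,|a^2-b^2|}{4P(1+a^2)}.
\]
If $a^2\ge b^2$, this is at most $\frac12\log\gamma<0$. Otherwise it is at most $\frac12\log[(1+4P\gamma)(1-\gamma)]$. This value is attained by $L=A$, for which $I(L;S)=I(L;Z)$. For $P>\frac14$ the best choice is $\gamma=\frac{4P-1}{8P}$, and it gives
\[
R_{\mathsf{DP}}=\frac12\log\frac{(1+4P)^2}{16P}.
\]
This exceeds $\log2$ for $P\ge\frac72$, so the first claim follows from Corollary~\ref{COR:tight}.

\textbf{A Better Scheme:} Keep this $\gamma$ and fix $p\in(0,\gamma)$. Start with a uniformly random subspace $V\subset\R^\ell$ of dimension $\lfloor p\ell\rfloor$, independent of $S_0^\ell$. Let $\Pi_V$ be the orthogonal projection onto it. Condition their joint law on the event
\[
|\Pi_VS_0^\ell|^2\ge\gamma|S_0^\ell|^2 .
\]
By rotation invariance, this changes neither marginal. The input is the reflection $X^\ell=(2\Pi_V-\Id)S_0^\ell$. Then $(V,X^\ell)$ and $(V,S_0^\ell)$ have the same law. In particular, the power constraint holds.

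Before conditioning, $|\Pi_VS_0^\ell|^2/|S_0^\ell|^2$ has a beta law with parameters $\lfloor p\ell\rfloor/2$ and $(\ell-\lfloor p\ell\rfloor)/2$. The information density of $(V,S^\ell)$ is the negative logarithm of the probability of the event. Laplace's method gives
\[
I(V;S^\ell)=I(V;Z^\ell)=\frac\ell2\Big[p\log\frac p\gamma+(1-p)\log\frac{1-p}{1-\gamma}\Big]+o(\ell).
\]
It also shows that the ratio tends to $\gamma$ in probability after conditioning.

The received signal $A^\ell=2\Pi_VS_0^\ell$ is rotation invariant, and $|A^\ell|/\sqrt\ell\to\sqrt{4P\gamma}$ in mean square. Its quadratic Wasserstein distance from $\mathcal N(0,4P\gamma\,\Id)$ is therefore $o(\sqrt\ell)$. For vectors with second moments $O(\ell)$, differential entropy after the addition of standard Gaussian noise is $O(\sqrt\ell)$-Lipschitz in this distance~\cite{PolyanskiyWu}. Hence
\[
h(Y^\ell)=\tfrac\ell2\log\big(2\pi e(1+4P\gamma)\big)+o(\ell).
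\]
Given $V$, the signal lies in $V$, so
\[
h(Y^\ell|V)\le\tfrac\ell2\log(2\pi e)+\tfrac{p\ell}2\log(1+4P\gamma/p)+o(\ell).
\]
Applying Lemma~\ref{LEM:ach} and letting $\ell\to\infty$, we get $\CSM\ge f(p)$, where
\[
2f(p)=\log(1+4P\gamma)-p\log\Big(4P+\frac p\gamma\Big)-(1-p)\log\frac{1-p}{1-\gamma}.
\]
Finally, $f(0)=R_{\mathsf{DP}}$ and $2f'(0)=1-\log\frac{1+4P}2$. The latter is positive for $P<\frac{2e-1}4$.\hfill\IEEEQED

\section{Proof of Proposition~\ref{PROP:gauss}}\label{APP:gauss}

\textbf{Upper Bound:} We omit the superscript $\ell$ and first condition on $\Theta$. Couple the outputs as $Y=Z+\epsilon D+N'$, with independent $N'\sim\mathcal N(0,(1-\nu)\Id)$. A hat denotes the conditional mean given $(U,V)$, and a tilde denotes the residual. The residuals are jointly Gaussian and independent of $(U,V)$.

Put $\Gamma=\Cov(\tilde D,\tilde Z)$. Since $\Cov(\tilde D)\preceq\Delta\Id$, we have $\tr(\Gamma^\top\Gamma)\le\Delta\E|Z|^2$. Let $\Pi$ project onto the left singular vectors of $\Gamma$ whose singular values exceed $\epsilon^{-1/2}$. Then
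\[
\rank\Pi\le\epsilon\Delta\E|Z|^2,\qquad\|(\Id-\Pi)\Gamma\|\le\epsilon^{-1/2}.
\]
Expanding the two covariances gives
\[
\Cov(\tilde Y)-\Cov(\tilde Z+\epsilon\Pi\tilde D)\succeq c_\epsilon\Id,\qquad c_\epsilon=1-\nu-2\sqrt\epsilon-\epsilon^2\Delta.
\]
For small $\epsilon$ we have $c_\epsilon>0$. Let $N''$ be an independent centered Gaussian vector whose covariance is the difference on the left. Put $B=\hat D+\Pi\tilde D$ and $Y'=Z+\epsilon B+N''$. Then $(U,V,Y')$ has the same law as $(U,V,Y)$, and so
\begin{align*}
I(V;Y|U)-I(V;Z|U)&\le I(V;Y'|U,Z)\le h(\epsilon B+N'')-h(N'')\\
&\le\frac{\epsilon^2}{2c_\epsilon}\E|B|^2\le\frac{\epsilon^2}{2c_\epsilon}\Big(\E|\hat D|^2+\epsilon\Delta^2\E|Z|^2\Big).
\end{align*}

Now average over $\Theta$. We have $\E|Z|^2\le\ell(P_\epsilon+\nu)$. Since $R_M\ge0$, \eqref{EQ:bunin1} implies
\[
I(U,V;D)\le I(U,V;S)\le I(U,V;Y)\le\tfrac\ell2\log(1+P_\epsilon).
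\]
The Gaussian rate-distortion bound then gives $\E|\hat D|^2\le\ell\Delta P_\epsilon/(1+P_\epsilon)$. By \eqref{EQ:bunin2},
\[
R_{\mathsf G}\le\frac{\epsilon^2}{2c_\epsilon}\Big(\frac{\Delta P_\epsilon}{1+P_\epsilon}+\epsilon\Delta^2(P_\epsilon+\nu)\Big),
\]
which is the required upper bound.

\textbf{Lower Bound:} Take $\ell=1$ and $p<P/(1+P)$. Let $V$ be the conditional mean of $D$ given a Gaussian noisy version of it, chosen so that $V$ has variance $p\Delta$. Let $U\sim\mathcal N(0,P')$ be independent of $(V,S)$. Set
\[
X=U+\epsilon\xi V-\epsilon\langle g,S\rangle,\qquad\xi=\frac\nu{1-\nu},
\]
where $P'=P-O(\epsilon^2)$ meets the power constraint. Then $I(U;S)=0$. The right-hand side of \eqref{EQ:bunin1} tends to $\frac12\log[(1+P)(1-p)]>0$. The right-hand side of \eqref{EQ:bunin2} equals
\[
\frac{\epsilon^2p\Delta}2\Big[(1+\xi)^2-\frac{\xi^2}\nu\Big]+o(\epsilon^2)=\frac{\epsilon^2p\Delta}{2(1-\nu)}+o(\epsilon^2).
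\]
Letting $p\uparrow P/(1+P)$ completes the proof.\hfill\IEEEQED

\end{document}
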